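\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools,microtype}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\gG}{\Gamma}
\newcommand{\gs}{\sigma}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\logtor}{logtor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\numberwithin{equation}{section}

\begin{document}
\title[Torsion growth without rebuilding]{Torsion growth of complexes of groups without rebuilding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okun and Schreve computed the homology torsion growth of a residually finite group acting on a contractible complex with a finite strict fundamental domain, when each nontrivial stabilizer has a normal $\zz$-subgroup with type $F$ quotient.
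We give a short proof of their theorem which does not rebuild classifying spaces or chain complexes.
Instead, we compute homology with coefficients in one ring: sequences of integer matrices of controlled norm, modulo sequences of small rank.
The proof applies equally to Farber sequences.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a group of type $FP_\infty$ with a \emph{residual chain}, that is, a descending sequence of finite index normal subgroups $\gG_k$ with trivial intersection.
Writing $\logtor A=\log\abs{\tor A}$ for a finitely generated abelian group $A$, the \emph{torsion growth} of $G$ along the chain is
\[
t_i^{(2)}(G)=\limsup_k \frac{\logtor H_i(\gG_k;\zz)}{[G:\gG_k]}.
\]
This number is known to be zero in many cases, see for instance \cite{l13,abfg}.
Avramidi, Okun, and Schreve \cite{aos} found right-angled Artin groups for which it is positive, and Okun and Schreve then determined its value for a much larger class of groups.

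To state their result, call a cellular action \emph{rigid} if every cell is fixed pointwise by its stabilizer, and call a subcomplex a \emph{strict fundamental domain} if it contains exactly one point of each orbit.

\begin{Theorem}[{Okun--Schreve \cite[Theorem 1.1]{os}}]\label{t:main}
Let a residually finite group $G$ act rigidly and cocompactly on a contractible complex, with strict fundamental domain $Q$.
Write $\d Q$ for the union of the cells of $Q$ whose stabilizer is nontrivial, and assume that each such stabilizer contains an infinite cyclic normal subgroup with quotient of type $F$.
Then, for every residual chain and every $i$,
\[
\lim_{k\to\infty} \frac{\logtor H_i(\gG_k;\zz)}{[G:\gG_k]}=\logtor H_{i-1}(\d Q;\zz).
\]
\end{Theorem}

For example, the right-angled Artin group on a flag complex $L$ has $t_i^{(2)}=\logtor H_{i-1}(L)$.

The proof in \cite{os} rests on a version of the effective rebuilding of Abert, Bergeron, Fraczyk, and Gaboriau \cite{abfg}.
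Long circles in finite covers are replaced by short ones.
This replacement is propagated through iterated mapping cylinders, first in the classifying spaces of the stabilizers and then in the Borel construction, and at each stage one bounds the norms of the new boundary maps, homotopy equivalences, and homotopies.
Li, L\"oh, Moraschini, Sauer, and Uschold \cite{llmsu1} developed an algebraic form of rebuilding, with a similar induction over mapping cones, and later a dynamical theory over crossed product rings \cite{llmsu2}.
Those papers are aimed at vanishing results and upper bounds, and we know of no proof of Theorem~\ref{t:main} besides the original one.
Here we show that the rebuilding can be omitted altogether.

\subsection*{Outline}
In Section~\ref{s:ring}, we map $\zz G$ to a ring $R$ in which $1-z$ is invertible, for $z$ a generator of any of the given cyclic subgroups.
The nontrivial stabilizers then have no homology with coefficients in $R$.
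Hence the complex which measures the difference between the homology of $G$ and that of $(Q,\d Q)$ is contractible over $R$.
Bounds on norms are part of the definition of $R$, so \emph{any} contraction satisfies the estimates we need, and we never have to construct one.
Two lemmas on abelian groups in Section~\ref{s:torsion} turn the contraction into torsion bounds, and Section~\ref{s:growth} completes the proof.
Apart from Brown's finiteness criterion, we quote only textbook algebra.

Several of the ingredients have precedents.
Choosing coefficients for which the stabilizers are acyclic is the method of Davis and Leary \cite{dl} for $L^2$-Betti numbers, and of Fisher, Hughes, and Leary \cite{fhl} for Betti numbers over skew fields.
The ring $R$ is an integral, norm-controlled relative of the rank ultraproducts used by Elek and Szab\'o \cite{es}.
Cutting cycles into arcs, as in Lemma~\ref{l:unit}, also underlies the rebuilding of circles in \cite{abfg,os}.
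Lemma~\ref{l:retract} combines Gabber's estimate \cite[Proposition 9.1]{abfg} with a retraction argument in the spirit of \cite{llmsu1}.
Finally, the concluding comparison with $H_*(Q,\d Q)$ through a long exact sequence follows \cite{os}.
Our contribution is the ring $R$ and the observation that acyclicity over it controls integral torsion.

\subsection*{Notation}
Homology is integral unless coefficients are shown.
The norm of an integer matrix is its Euclidean operator norm.
For a finitely generated abelian group $A$, we write $d(A)$ for the minimal number of generators and $A[e]$ for the subgroup killed by $e$.
Recall that $d$ does not increase on passing to subgroups.
Chain complexes over a ring consist of right modules, so maps between based free modules are matrices acting on the left.
On the cellular chains of a $G$-complex we put $cg=g^{-1}c$.
Constants implicit in $O(\cdot)$ do not depend on $k$.

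\section{A coefficient ring}\label{s:ring}

For this section, fix a group $G$, a sequence of subgroups $\gG_k$ of finite index $N_k$, and a sequence of integers $m_k\ge 2$.
Call a sequence $(a_k)$ of integer matrices \emph{tame} if there is a constant $c$ with
\[
\norm{a_k}\le m_k^{\,c}\quad\text{for all $k$},
\]
and \emph{small} if it is tame and $\rk a_k=O(N_k/m_k)$.

Using the cosets as a basis, we regard endomorphisms of the abelian group $\zz[G/\gG_k]$ as matrices.
Since the norm is subadditive and submultiplicative, the tame sequences form a subring
\[
S\subset\prod_k \End_\zz(\zz[G/\gG_k]).
\]
Since $\rk(a+b)\le\rk a+\rk b$ and $\rk ab\le\min(\rk a,\rk b)$, the small sequences form a two-sided ideal $I\subset S$.
Define
\[
R=S/I.
\]
Elements of $G$ act on $\zz[G/\gG_k]$ by permutation matrices, which have norm $1$.
This gives ring homomorphisms $\zz G\to S\to R$, and makes $R$ a left $\zz G$-module.

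\begin{lemma}\label{l:unit}
Suppose that $z\in G$ has infinite order and, for each $k$, acts on $G/\gG_k$ with at most $N_k/m_k$ cycles.
Then $1-z$ is invertible in $R$.
Consequently, $H_*(\Lambda;R)=0$ whenever $\langle z\rangle\trianglelefteq\Lambda\le G$.
\end{lemma}
\begin{proof}
Cut each cycle of $z$, say of length $\ell$, into $\lceil \ell/m_k\rceil\le \ell/m_k+1$ arcs of at most $m_k$ consecutive points.
In total there are at most $2N_k/m_k$ arcs.
Let $u_k$ send the last point of each arc to $0$ and every other point $x$ to $zx$.
Then
\[
\norm{u_k}\le 1,\qquad u_k^{m_k}=0,\qquad \rk(z-u_k)\le 2N_k/m_k.
\]
Thus $1-u_k$ has the integral inverse $1+u_k+\dots+u_k^{m_k-1}$, whose norm is at most $m_k$.
So the sequence $(1-u_k)$ is a unit of $S$, and it is congruent to $1-z$ modulo $I$.

The homology $H_*(\langle z\rangle;R)$ is computed by the complex $R\xrightarrow{1-z}R$, so it vanishes in all degrees.
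The Hochschild--Serre spectral sequence $H_p(\Lambda/\langle z\rangle;H_q(\langle z\rangle;R))\Rightarrow H_{p+q}(\Lambda;R)$, see \cite[VII.6]{b82}, gives the second claim.
\end{proof}

For a $\zz G$-module or chain complex $Y$, write $Y(k)=Y\otimes_G\zz[G/\gG_k]$.
A matrix over $S$ determines, by taking the $k$th term of each entry, a sequence of integer block matrices.
The norm and the rank of a block matrix are at most the sums of those of its blocks.
So this sequence is tame, and it is small if the entries lie in $I$.
In particular, a map $a\colon Y\to Y'$ of finitely generated based free $\zz G$-modules induces a tame sequence $a_k\colon Y(k)\to Y'(k)$.

\begin{lemma}\label{l:contract}
Let $Y$ be a bounded below complex of finitely generated based free $\zz G$-modules with $H_*(Y\otimes_G R)=0$.
Then for each $i$ there is a small sequence of maps $p_k\colon Y_i(k)\to Y_i(k)$ such that $x-p_kx$ is a boundary for every cycle $x\in Y_i(k)$.
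\end{lemma}
\begin{proof}
An exact, bounded below complex of free modules is contractible.
So there are matrices $h,h'$ over $R$ with $\d_{i+1}h+h'\d_i=1$.
Lift their entries arbitrarily to $S$, keeping the same names.
Then $p=1-\d_{i+1}h-h'\d_i$ has entries in $I$, and $x-p_kx=\d h_kx$ for every cycle $x$.
\end{proof}

\section{Torsion bounds}\label{s:torsion}

Our first lemma extracts information about homology from the maps $p_k$.

\begin{lemma}\label{l:retract}
Let $a\colon\zz^l\to\zz^n$ and $p\colon\zz^n\to\zz^n$ be homomorphisms, and let $U\subset\zz^n$ be a subgroup with $(1-p)U\subset\im a\subset U$.
Then $K=U/\im a$ satisfies
\[
d(K)\le\rk p,\qquad \logtor K\le \rk p\cdot\log\max(\norm{pa},1).
\]
\end{lemma}
\begin{proof}
The group $pU$ is free of rank at most $\rk p$, lies in $U$, and surjects onto $K$.
This proves the first inequality.

Next, $p$ induces a map $K\to\coker(pa)$, and we claim that it is injective.
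Indeed, suppose that $x\in U$ and $px=pay$.
Then $w=x-ay$ lies in $U$ and $pw=0$.
So $w=(1-p)w\in\im a$, and hence $x\in\im a$.

Let $r=\rk(pa)\le\rk p$.
By the Smith normal form, $\abs{\tor\coker(pa)}$ is the greatest common divisor of the $r\times r$ minors of $pa$ (it is $1$ if $r=0$).
One of these minors is nonzero, and each has absolute value at most $\norm{pa}^r$ by Hadamard's inequality.
The second inequality follows.
\end{proof}

The second lemma takes the place of \cite[Lemmas 3.1 and 3.2]{os}.

\begin{lemma}\label{l:compare}
Let $0\to K\to A\to B\to J\to 0$ be an exact sequence of finitely generated abelian groups, and suppose that the integer $e\ge1$ kills $\tor B$.
Then
\[
-\bigl(d(K)+d(J)\bigr)\log e\le\logtor A-\logtor B\le\logtor K.
\]
\end{lemma}
\begin{proof}
The upper bound holds because $0\to\tor K\to\tor A\to\tor B$ is exact.
For the lower bound, let $A'$ be the image of $A$ in $B$.
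The snake lemma for multiplication by $e$ gives exact sequences
\[
A[e]\to A'[e]\to K/eK,\qquad A'[e]\to B[e]\to J[e].
\]
Therefore
\[
\abs{\tor B}=\abs{B[e]}\le\abs{A[e]}\cdot\abs{K/eK}\cdot\abs{J[e]}\le\abs{\tor A}\cdot e^{d(K)+d(J)}.\qedhere
\]
\end{proof}

\section{Homological growth}\label{s:growth}

We prove a quantitative statement, and then deduce Theorem~\ref{t:main} from it.
Throughout, $G^\gs$ is the stabilizer of a cell $\gs$, and $\d Q$ is defined as in Theorem~\ref{t:main}.

\begin{Theorem}\label{t:main1}
Let a group $G$ of type $FP_\infty$ act rigidly on an acyclic complex $Z$ with finite strict fundamental domain $Q$.
Suppose that for each cell $\gs$ of $\d Q$ the group $G^\gs$ has an infinite cyclic normal subgroup $\langle z_\gs\rangle$.
Let $\gG_k\le G$ be subgroups of finite index $N_k$, and let $m_k\ge2$ be integers such that every $z_\gs$ has at most $N_k/m_k$ cycles on $G/\gG_k$.
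Then for each $i$,
\[
\frac{\logtor H_i(\gG_k)}{N_k}=\logtor H_{i-1}(\d Q)+O\Bigl(\frac{\log m_k}{m_k}\Bigr).
\]
\end{Theorem}
\begin{proof}
Let $Z'=G\cdot\d Q$, a subcomplex since the action is rigid.
Each cell of $Z$ outside $Z'$ is $g\gs$ for a unique $g\in G$ and a unique cell $\gs$ of $Q$ outside $\d Q$.
As $Q$ is a subcomplex, its inclusion therefore induces an isomorphism of chain complexes
\[
C_*(Q,\d Q)\otimes_\zz\zz G\cong C_*(Z,Z')=:E.
\]
Let $F$ be a resolution of $\zz$ by finitely generated free $\zz G$-modules.
Since $C_*(Z)$ is also a resolution of $\zz$, the identity of $\zz$ lifts to a quasi-isomorphism $F\to C_*(Z)$.
Composing with the projection, we obtain $f\colon F\to E$.
Note that
\[
H_*(F(k))=H_*(\gG_k),\qquad E(k)=C_*(Q,\d Q)^{N_k}.
\]

We first claim that $f\otimes_G R$ is a quasi-isomorphism, where $R$ is the ring of Section~\ref{s:ring}.
Choose a free resolution $P$ of the left $\zz G$-module $R$, and consider the commutative diagram
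\[
\begin{tikzcd}
F\otimes_G P \ar{r}\ar{d} & C_*(Z)\otimes_G P \ar{r} & E\otimes_G P\ar{d}\\
F\otimes_G R \ar{rr}{f\otimes 1} && E\otimes_G R.
\end{tikzcd}
\]
Tensoring with a nonnegative complex of free modules preserves quasi-isomorphisms \cite[I.8]{b82}, so the vertical maps and the first map in the top row are quasi-isomorphisms.
The second map in the top row is onto, with kernel $C_*(Z')\otimes_G P$.
The skeleta of $Z'$ give a finite filtration of this kernel, whose quotients are sums of shifted copies of the complexes
\[
\zz[G^\gs\backslash G]\otimes_G P=\zz\otimes_{G^\gs}P,\qquad\text{$\gs$ a cell of $\d Q$}.
\]
These have homology $H_*(G^\gs;R)$, which is zero by Lemma~\ref{l:unit}.
So the kernel is exact, and the claim is proved.

Now let $Y$ be the shifted mapping cone of $f$:
\[
Y_j=F_j\oplus E_{j+1},\qquad \d(x,y)=(\d x,\,fx-\d y).
\]
By the claim $Y\otimes_G R$ is exact, so after choosing bases we may apply Lemma~\ref{l:contract} to $Y$.
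The long exact sequence of the cone $Y(k)$ reads
\[
H_{i+1}(E(k))\to H_i(Y(k))\to H_i(\gG_k)\xrightarrow{f_*}H_i(Q,\d Q)^{N_k}\to H_{i-1}(Y(k)).
\]
Let $K_k$ and $J_k$ be the kernel and the cokernel of $f_*$.

Apply Lemma~\ref{l:retract} with $U$ the group of cycles in $Y_{i-1}(k)$, with $a$ the boundary map $Y_i(k)\to Y_{i-1}(k)$, and with $p$ given by Lemma~\ref{l:contract} in degree $i-1$.
Since $J_k$ embeds in $H_{i-1}(Y(k))$, we get
\begin{equation}\label{e:J}
d(J_k)=O(N_k/m_k).
\end{equation}

To treat $K_k$, let $W$ be the finitely generated free abelian group of cycles in $C_{i+1}(Q,\d Q)$, and define
\[
a\colon Y_{i+1}\oplus(W\otimes_\zz\zz G)\to Y_i,\qquad a(y,w)=\d y+(0,w).
\]
This is a fixed map of finitely generated free $\zz G$-modules, so $(a_k)$ is tame.
The group of cycles in $E_{i+1}(k)$ is $W^{N_k}$, so the long exact sequence identifies $K_k$ with the group of cycles in $Y_i(k)$ modulo $\im a_k$.
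Moreover, $\im a_k$ contains all boundaries.
Hence Lemma~\ref{l:retract} applies to $a_k$ and the map $p_k$ given by Lemma~\ref{l:contract} in degree $i$.
As $(p_k)$ is small and $(p_ka_k)$ is tame, we get
\begin{equation}\label{e:K}
d(K_k)=O(N_k/m_k),\qquad \logtor K_k=O\bigl((N_k/m_k)\log m_k\bigr).
\end{equation}

The torsion subgroup of $H_i(Q,\d Q)^{N_k}$ is killed by $e=\abs{\tor H_i(Q,\d Q)}$, which does not depend on $k$.
So Lemma~\ref{l:compare}, applied to $f_*$, combines with \eqref{e:J} and \eqref{e:K} to give
\[
\logtor H_i(\gG_k)=N_k\logtor H_i(Q,\d Q)+O\bigl((N_k/m_k)\log m_k\bigr).
\]
It remains to note that $Z$ retracts onto $Q\cong Z/G$.
Thus $Q$ is acyclic, and $\tor H_i(Q,\d Q)\cong\tor H_{i-1}(\d Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each stabilizer is trivial or an extension of groups of type $F$, so it has type $FP_\infty$.
By Brown's criterion \cite[Proposition 1.1]{b87}, a group acting on an acyclic complex with finitely many orbits of cells and with stabilizers of type $FP_\infty$ is itself of type $FP_\infty$.
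So $G$ has type $FP_\infty$.

Let $z_\gs$ generate the given cyclic subgroup of $G^\gs$.
Since $\gG_k$ is normal, the length of every cycle of $z_\gs$ on $G/\gG_k$ is the order of $z_\gs$ in this quotient.
These orders tend to infinity because the chain is residual.
There are finitely many $\gs$, so after discarding finitely many $k$ we can choose integers $m_k\ge 2$ which tend to infinity and do not exceed any of these orders.
Now apply Theorem~\ref{t:main1}.
\end{proof}

\begin{Remark}
The same limit holds along any \emph{Farber sequence}, meaning that each $g\ne1$ fixes $o(N_k)$ points of $G/\gG_k$.
Indeed, for every $n$ the element $z_\gs$ then has $o(N_k)$ cycles of length at most $n$, and at most $N_k/n$ longer ones.
So it has $o(N_k)$ cycles in all, and we can again take $m_k\to\infty$.
\end{Remark}

\begin{Remark}
Theorem~\ref{t:main1} puts no finiteness condition on the stabilizers, and its proof uses them only through the equality $H_*(G^\gs;R)=0$.
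By the Hochschild--Serre spectral sequence, this property passes from a normal subgroup to the ambient group.
It is therefore enough for $\langle z_\gs\rangle$ to be subnormal in $G^\gs$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{abfg}
M.~Abert, N.~Bergeron, M.~Fraczyk, and D.~Gaboriau,
\emph{On homology torsion growth},
J. Eur. Math. Soc. \textbf{27} (2025), 2293--2357.

\bibitem{aos}
G.~Avramidi, B.~Okun, and K.~Schreve,
\emph{Mod $p$ and torsion homology growth in nonpositive curvature},
Invent. Math. \textbf{226} (2021), 711--723.

\bibitem{b82}
K.~S. Brown,
\emph{Cohomology of groups},
Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem{b87}
K.~S. Brown,
\emph{Finiteness properties of groups},
J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{dl}
M.~W. Davis and I.~J. Leary,
\emph{The $\ell^2$-cohomology of Artin groups},
J. London Math. Soc. (2) \textbf{68} (2003), 493--510.

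\bibitem{es}
G.~Elek and E.~Szab\'o,
\emph{Sofic groups and direct finiteness},
J. Algebra \textbf{280} (2004), 426--434.

\bibitem{fhl}
S.~P. Fisher, S.~Hughes, and I.~J. Leary,
\emph{Homological growth of Artin kernels in positive characteristic},
arXiv:2212.03187.

\bibitem{llmsu1}
K.~Li, C.~L\"oh, M.~Moraschini, R.~Sauer, and M.~Uschold,
\emph{The algebraic cheap rebuilding property},
arXiv:2409.05774.

\bibitem{llmsu2}
K.~Li, C.~L\"oh, M.~Moraschini, R.~Sauer, and M.~Uschold,
\emph{The cheap embedding principle: Dynamical upper bounds for homology growth},
arXiv:2508.01347.

\bibitem{l13}
W.~L\"uck,
\emph{Approximating $L^2$-invariants and homology growth},
Geom. Funct. Anal. \textbf{23} (2013), 622--663.

\bibitem{os}
B.~Okun and K.~Schreve,
\emph{Torsion invariants of complexes of groups},
Duke Math. J. \textbf{173} (2024), 391--418; arXiv:2108.08892.

\end{thebibliography}

\end{document}
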